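\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{observation}[equation]{Observation}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\g}{\mathfrak g}
\newcommand{\w}{\mathfrak w}
\newcommand{\e}{\mathfrak e}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\uno}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[Sets with constant normal in Carnot groups]{Sharp Euclidean regularity of sets with constant horizontal normal in Carnot groups}
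\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To every horizontal direction of an $n$-dimensional Carnot group we attach an integer $\kappa\geq1$, computed in the Lie algebra by a finite procedure.

We prove that the sets having that direction as constant normal are all Euclidean Lipschitz domains if and only if $\kappa=1$. More precisely, the largest Euclidean Hausdorff dimension of their boundaries is exactly $n-1/\kappa$.

We also show that, in every Carnot group, constant-normal sets are upper-graphs of entire, locally H\"older functions in suitable analytic coordinates. The optimal exponent is $1/\kappa$ when $\kappa\leq2$, but it can be smaller when $\kappa=3$.

Finally, we list the groups of rank $2$, and characterize those of step $3$, in which Lipschitz regularity holds. In particular, it fails in the filiform groups of the second kind.
\end{abstract}

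\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{\textbf{Introduction}}

Sets with constant horizontal normal are the blow-ups of sets of finite perimeter in Carnot groups. In step $2$ they are half-spaces. In higher step they can form a very large class, and one would like to know how regular its members are.

Bellettini and Le Donne \cite{BL1} proved that in the Engel group, and in the filiform groups of the first kind, these sets are Euclidean Lipschitz domains. Their method is to produce a basis of the Lie algebra made of directions along which the set is monotone. In this paper we determine, for every Carnot group and every normal, whether their conclusion holds. It turns out to hold exactly when their method, suitably iterated, succeeds. When the method fails, the way in which it fails gives the largest possible dimension of the boundary.

\subsection{Setting, terminology, and previous contributions}
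Let $\G$ be a Carnot group of dimension $n$, with Lie algebra $\g=V_1\oplus\dots\oplus V_s$ and dilations $\delta_\lambda$. We identify $\G$ with $\g$ through $\exp$, and elements of $\g$ with left-invariant vector fields. We fix a scalar product on $\g$ for which the strata are orthogonal. Balls $B(p,r)$, Hausdorff measures, densities, and Sobolev spaces are always the \emph{Euclidean} ones. The Lebesgue measure $\vol$ is bi-invariant. Two sets are \emph{equivalent} if they differ by a null set.

Fix a unit vector $X\in V_1$ and put
$$H:=V_1\cap X^\perp,\qquad W:=H+[0,\infty)X .$$
A vector $Y\in\g$ is a \emph{monotone direction} of a measurable set $E$ if $Y\uno_E\geq0$ in the sense of distributions. We say that $E$ \emph{has normal $X$} if all elements of $W$ are monotone directions and $E$ is neither null nor of full measure. Such a set has a canonical open representative $\tilde E$ (Lemma \ref{lem:rep}). The \emph{essential boundary} $\partial^*E\subseteq\partial\tilde E$ consists of the points where $E$ has neither density $0$ nor density $1$. An open set is a \emph{$C^{0,\alpha}$ domain} if, near each boundary point, it is the upper-graph of a $C^{0,\alpha}$ function in some smooth chart.

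Franchi, Serapioni, and Serra Cassano \cite{FSSC} proved that constant-normal sets are vertical half-spaces in step $2$, and that this is false in the Engel group. The half-space property was extended to further groups by Marchi \cite{Ma} and by Le Donne and Moisala \cite{LM}, who also characterized it in step $3$.

For arbitrary groups, Bellettini and Le Donne showed in \cite{BL2} that constant-normal sets have a cone property and a regularly open, contractible representative. They suggested that this representative should be homeomorphic to a ball. In the free group of rank $2$ and step $3$ they built an example that does not have locally finite Euclidean perimeter.

The \emph{intrinsic} rectifiability of finite-perimeter sets, after the partial results of \cite{AKL,DLMV}, has recently been proved in all Carnot groups by Verzellesi \cite{Ve}. That theorem concerns almost every boundary point, and it does not address the Euclidean questions studied here: already in the Heisenberg group an intrinsic regular surface can be a Euclidean fractal \cite{KSC}. We shall not use it.

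\subsection{Overview of results}
As in \cite{HN}, a \emph{Lie wedge} is a closed convex cone $\mathfrak v\subseteq\g$ such that $e^{\ad Y}\mathfrak v=\mathfrak v$ for all $Y$ in its \emph{edge} $\mathfrak v\cap(-\mathfrak v)$. The edge is then a subalgebra. Let $\e_0$ be the subalgebra generated by $H$, and define
\begin{equation}\label{eq:algo}
\begin{aligned}
\w_k&:=\text{the closed convex cone generated by $\e_k$ and $\Ad_{\exp(\e_k)}X$},\\
\e_{k+1}&:=\text{the subalgebra generated by }\w_k\cap(-\w_k).
\end{aligned}
\end{equation}
The $\e_k$ increase, so in at most $n$ steps the sequences stabilize at some $\e$ and $\w$. Then $\w$ is a Lie wedge with edge $\e$. By induction on $k$, it is the smallest Lie wedge containing $W$. Its span $\m$ is the smallest $\ad\e$-invariant subspace containing $\e$ and $X$.

\begin{definition}
Set $\m^1:=\m$ and $\m^{k+1}:=\m^k+[\m,\m^k]$. The \emph{index} $\kappa=\kappa(\G,X)$ is the least $k$ such that $\m^k=\g$.
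\end{definition}

Our first result gives the exact range of validity of the theorem of \cite{BL1}.

\begin{theorem}\label{thm:lip}
For every Carnot group $\G$ and every $X$, the following are equivalent:
\begin{itemize}
\item[(a)] $\kappa=1$, that is, $\w$ spans $\g$;
\item[(b)] every set with normal $X$ is equivalent to a Lipschitz domain;
\item[(c)] every set with normal $X$ has locally finite Euclidean perimeter.
\end{itemize}
\end{theorem}

It is a consequence of the next two theorems.

\begin{theorem}\label{thm:dim}
Let $\G$ be any Carnot group.
\begin{itemize}
\item[(i)] If $E$ has normal $X$, then $\partial\tilde E$ has locally finite $\Hc^{n-1/\kappa}$ measure, and $\uno_E\in W^{\sigma,1}_{\rm loc}$ for all $0<\sigma<1/\kappa$.
\item[(ii)] There is a set $E$ with normal $X$ such that $\partial^*E$ has Hausdorff dimension $n-1/\kappa$, and $\uno_E\notin W^{\sigma,1}_{\rm loc}$ for all $1/\kappa<\sigma<1$.
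\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:graph}
Let $\G$ be any Carnot group. There are $\alpha>0$ and a real-analytic diffeomorphism $\Phi:\R^{n-1}\times\R\to\G$, depending only on $\G$ and $X$, such that every set $E$ with normal $X$ satisfies
$$\tilde E=\{\Phi(w,t):t>f(w)\}$$
for some $f:\R^{n-1}\to\R$ that is locally $\alpha$-H\"older. Moreover:
\begin{itemize}
\item[(i)] one can take $\alpha=1/\kappa$ if $\kappa\leq2$, and also if some $Y\in\m$ satisfies
\begin{equation}\label{eq:star}
\m^k=\m+\ad_Y\m+\dots+\ad_Y^{k-1}\m\qquad\text{for all }k;
\end{equation}
\item[(ii)] if $d:=n-\dim\m$ is positive, then $\tilde E$ is a $C^{0,1/(2d)}$ domain.
\end{itemize}
\end{theorem}

In particular $\tilde E$ is always homeomorphic to a ball, as suggested in \cite{BL2}, and $\partial\tilde E$ is homeomorphic to $\R^{n-1}$. A $C^{0,\alpha}$ graph has dimension at most $n-\alpha$, so the exponent in (i) is optimal by Theorem \ref{thm:dim}.

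The negative halves of these results rest on the fact that \eqref{eq:algo} misses no direction.

\begin{theorem}\label{thm:wedge}
A vector $Y\in\g$ is a monotone direction of every set with normal $X$ if and only if $Y\in\w$. Consequently, all such sets are equivalent to vertical half-spaces if and only if $[\g,\g]\subseteq\e$.
\end{theorem}

The last statement is an algebraic criterion, in any step, for the property studied in \cite{LM}. The operations in \eqref{eq:algo} are those of the Lie saturation of control theory \cite{Ju}, and in our setting they go back to \cite{AKL,BL1,LM}. The closest result we know is due to Agrachev \cite[Theorem 4]{Ag}. He proved that the first stage of the procedure gives all attainable directions in free Lie algebras, and observed that in quotients it can be iterated. As he does, we pass to the quotient by the edge and use a linear function that is positive on the resulting cone; see also \cite{Ne} for such monotone functions. Our addition is a scaling argument that excludes long excursions for any dilation-invariant edge (Lemma \ref{lem:key}).

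We next compute the index in several classes. Call $\G$ \emph{regular} if $\kappa=1$ for every $X$. For $k\geq1$, let $\mathfrak c_k$ be the algebra with basis $X,Y_1,\dots,Y_k,T_1,\dots,T_k,Z,Z'$ whose nontrivial brackets are
$$[Y_i,X]=T_i,\qquad[Y_i,T_i]=Z,\qquad[X,T_1]=Z'.$$
It is a central extension of the $k$-th Engel-type algebra of \cite{LM}.

\begin{theorem}\label{thm:class}
\begin{itemize}
\item[(i)] If $[\g,\g]$ lies in an abelian ideal generated by horizontal vectors, then $\G$ is regular. This covers all jet-space groups and their products.
\item[(ii)] In step $s\geq2$ one has $\kappa\leq s-1$, with equality in free groups.
\item[(iii)] In the filiform group of the second kind of step $2j+1\geq5$, one has $\kappa=j$ for one pair of opposite normals, and $\kappa=1$ for all others. Theorem \ref{thm:graph} holds there with $\alpha=1/\kappa$.
\item[(iv)] A group of rank $2$ is regular if and only if it is filiform of the first kind (including $\R^2$ and the Heisenberg group).
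\item[(v)] A group of step $3$ is regular if and only if no $\mathfrak c_k$ is a graded quotient of $\g$.
\end{itemize}
\end{theorem}

One might expect the H\"older exponent to be always $1/\kappa$. This is false.

\begin{theorem}\label{thm:counter}
In a Carnot group of dimension $7$ there is a set with constant normal of index $\kappa=3$ that is not equivalent to a $C^{0,\alpha}$ domain for any $\alpha>1/5$.
\end{theorem}

Thus the dimension and the Sobolev threshold are determined in all groups. For $\kappa\geq3$, when \eqref{eq:star} fails, we only locate the best H\"older exponent between $1/(2d)$ and $1/\kappa$.

\section{\textbf{Finding all monotone directions}}

The letters $c,C$ denote positive constants that may change from line to line. We write $\ri\w$ for the interior of $\w$ relative to $\m$, and $\ell:=\langle X,\cdot\rangle$. The function $\ell$ is a homomorphism $\G\to\R$. Since $\{\ell\geq0\}$ is a Lie wedge, $\ell\geq0$ on $\w$, and hence $\ell>0$ on $\ri\w$. By minimality, $\w$ and $\e$ are invariant under dilations.

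\subsection{The semigroup and the open representative}
The material of this subsection is essentially contained in \cite{BL2}. We use the following form of Krener's theorem; see the proof of \cite[Theorem 8.1]{AS}.

\begin{lemma}\label{lem:krener}
Let $\mathcal Y$ generate the Lie algebra of an $n$-dimensional Lie group, and let it be invariant under multiplication by positive numbers. Then there are $Y_1,\dots,Y_n\in\mathcal Y$ such that $t\mapsto\exp(t_1Y_1)\cdots\exp(t_nY_n)$ has invertible differential at $(1,\dots,1)$.
\end{lemma}

Let $S$ be the closed semigroup generated by $\exp(W)$. It is dilation invariant and contained in $\{\ell\geq0\}$. Its interior $S^\circ$ is nonempty by Lemma \ref{lem:krener}, so $0\in\overline{S^\circ}$. By Trotter's formula and conjugation, the set $\{Y:\exp(tY)\in S\text{ for all }t>0\}$ is a Lie wedge. Therefore
\begin{equation}\label{eq:wS}
\exp(\w)\subseteq S.
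\end{equation}
Approximating by piecewise constant velocities, we see that a $C^1$ curve starting at $0$ whose left-trivialized velocity lies in $\w$ stays in $S$.

One has $Y\uno_E\geq0$ if and only if $E\exp(tY)\setminus E$ is null for all $t>0$; see \cite[Section 2.3]{BL2}. The points $g$ for which $Eg\setminus E$ is null form a closed semigroup. So a set that is neither null nor of full measure has normal $X$ if and only if $Eg\setminus E$ is null for all $g\in S$.

\begin{lemma}\label{lem:rep}
Let $E$ have normal $X$. Let $\tilde E$ be the set of points having a neighborhood that is contained in $E$ up to a null set. Then $\tilde E$ is open and equivalent to $E$, and
$$\tilde E\,S\subseteq\tilde E,\qquad\overline{\tilde E}\,S^\circ\subseteq\tilde E.$$
If $E$ is equivalent to a $C^{0,\alpha}$ domain, that domain is $\tilde E$.
\end{lemma}

\begin{proof}
Clearly $\tilde E$ is open, $\tilde E\setminus E$ is null, and $\tilde ES\subseteq\tilde E$. Let $F\supseteq\overline{\tilde E}$ be the support of the measure $\uno_E\vol$. Given $p\in F$ and $q\in pS^\circ$, take neighborhoods $U$ of $p$ and $V$ of $q$ with $U^{-1}V\subseteq S$. By Fubini's theorem,
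$$\vol(U\cap E)\,\vol(V\setminus E)\leq\int_S\vol\{x\in E:xg\notin E\}\,dg=0.$$
Hence $FS^\circ\subseteq\tilde E$. If $g\to0$ in $S^\circ$, then $Fg\subseteq\tilde E$ and $\uno_{Fg}\to\uno_F$ in $L^1_{\rm loc}$. So $F\setminus\tilde E$ is null, and so is $E\setminus\tilde E$. The last assertion holds because the complement of a $C^{0,\alpha}$ domain has positive measure in every neighborhood of each of its points.
\end{proof}

\subsection{The quotient by the edge}\label{sec:quotient}
Let $\n:=\e^\perp$, which is dilation invariant. The map
$$\Theta:\n\times\e\to\G,\qquad\Theta(x,y):=\exp(x)\exp(y),$$
is a local diffeomorphism at the origin and commutes with dilations. It is therefore a global diffeomorphism. Let $\pi:\G\to\n$ be the first component of its inverse. Then $d\pi_0$ is the orthogonal projection onto $\n$, and $\pi$ identifies $\G/\exp(\e)$ with $\n$. In particular $\G$ acts on $\n$.

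For $x=\pi(p)$ put
$$K_x:=\{d\pi_p(Y(p)):Y\in\w\},\qquad D_x:=\Span K_x .$$
These sets do not depend on the choice of $p$, because $\w$ is invariant under $\Ad_{\exp(\e)}$. They are invariant under the action of $\G$ and under dilations. The closed convex cone $K_0=\w\cap\n$ contains no line. Moreover $K_x=A_xK_0$, where $A_x$ is the differential at $0$ of the action of $\exp(x)$; thus $A_x$ is smooth in $x$ and $A_0=I$. It follows that there are a linear function $\tau$ on $\n$ and $R>0$ such that
\begin{equation}\label{eq:tau}
\tau(v)\geq|v|\qquad\text{whenever }v\in K_x\text{ and }|x|\leq R.
\end{equation}

The pull-back of the distribution $D$ under the submersion $\pi$ is the left-invariant distribution $\m$. Hence the flag of $D$ pulls back to the flag $(\m^k)_k$, and $D$ is equiregular of step exactly $\kappa$. Let $\varrho(x,y)$ be the infimum of the Euclidean lengths of the paths in $\n$ that are tangent to $D$ and join $x$ to $y$. By Chow's theorem, $\varrho$ is a distance inducing the usual topology.

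\begin{lemma}\label{lem:key}
There is $R_0>0$ with the following property. If $p\in\G$, $g\in S$, and both $x=\pi(p)$ and $y=\pi(pg)$ lie in $B(0,R_0)$, then
\begin{equation}\label{eq:causal}
\varrho(x,y)\leq\tau(y-x).
\end{equation}
Moreover,
\begin{equation}\label{eq:thin}
\dist(g,\w)\leq C|g|^2\qquad\text{for all }g\in S.
\end{equation}
\end{lemma}

\begin{proof}
Take $R_0:=R/(2+2\|\tau\|)$. By continuity we may assume that $g$ is a finite product of elements of $\exp(W)$. Then $x$ is joined to $y$ by a piecewise smooth path $\eta$ with $\eta'\in K_\eta$.

We claim that $|\eta|\leq R$ everywhere. If not, there is $\lambda\in(0,1)$ with $\max|\delta_\lambda\eta|=R$. The path $\delta_\lambda\eta$ is again tangent to the cones, and its endpoints are in $B(0,R_0)$. By \eqref{eq:tau},
$$R-R_0\leq\operatorname{length}(\delta_\lambda\eta)\leq\tau(\delta_\lambda y-\delta_\lambda x)\leq2\|\tau\|R_0,$$
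against the choice of $R_0$. This proves the claim. Now \eqref{eq:tau} shows that the length $L$ of $\eta$ is at most $\tau(y-x)$, which gives \eqref{eq:causal}.

It suffices to prove \eqref{eq:thin} for small $g$. Take $p=0$, so that $|\eta|\leq L\leq C|y|$. The vector $A_\eta^{-1}\eta'$ lies in $K_0$ and differs from $\eta'$ by at most $CL|\eta'|$. Integrating, $\dist(y,K_0)\leq C|y|^2$. Since $y=d\pi_0(g)+O(|g|^2)$ and $\w=K_0+\e$, we obtain \eqref{eq:thin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wedge}]
By \eqref{eq:wS}, the elements of $\w$ are monotone directions of every set with normal $X$. Conversely, $S$ itself has normal $X$. Suppose $Y\uno_S\geq0$ and let $t>0$. The open set $S^\circ\exp(tY)$ lies in the closed set $S$ up to a null set, hence entirely. Thus $\exp(tY)\in S$. Letting $t\to0$ in \eqref{eq:thin} gives $Y\in\w$.

If $[\g,\g]\subseteq\e$, then $S=\{\ell\geq0\}$, and every $\tilde E$ has the form $\{\ell>a\}$. If $S$ is equivalent to a vertical half-space, then all elements of $[\g,\g]$ are monotone directions of $S$, so $[\g,\g]\subseteq\e$.
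\end{proof}

\section{\textbf{Sets with constant normal as entire graphs}}

In \cite{BL1} the graphs are taken along one-parameter subgroups. In general we shall use the left translates of a periodic curve instead.

\subsection{A graph criterion}
Let $v:\R\to\ri\w$ be real-analytic and $1$-periodic. Let $\gamma:\R\to\G$ be the curve with $\gamma(0)=0$ and left-trivialized velocity $v$. Then $\gamma(t+1)=\gamma(1)\gamma(t)$. Put $\gamma_a(r):=\gamma(a)^{-1}\gamma(a+r)$. We say that $\gamma$ is \emph{$\beta$-interior} on an open interval $I$ if, for some $c>0$,
\begin{equation}\label{eq:interior}
z\,\gamma_a(r)\in S^\circ\qquad\text{for all }a\in I,\quad0<r<c,\quad|z|<cr^\beta .
\end{equation}
Since $\ell(v)$ has a positive lower bound, the map
$$\Phi:\ker\ell\times\R\to\G,\qquad\Phi(w,t):=w\gamma(t),$$
is a real-analytic diffeomorphism.

\begin{lemma}\label{lem:criterion}
Suppose that $\gamma$ is $\beta$-interior on $\R$ for some $\beta$, and let $E$ have normal $X$. Then $\tilde E=\Phi(\{t>f(w)\})$ for a continuous $f:\ker\ell\to\R$. If $\gamma$ is $\beta'$-interior on $I$ and $f(w_0)\in I$, then $f$ is $1/\beta'$-H\"older near $w_0$.
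\end{lemma}

\begin{proof}
By subdivision, $\gamma(a)^{-1}\gamma(b)\in S^\circ$ whenever $a<b$. So $\{t:w\gamma(t)\in\tilde E\}=(f(w),+\infty)$ for some $f(w)\in[-\infty,+\infty]$.

To see that $f$ is finite, we use the following fact. If $q$ is an interior point of a semigroup $T$ in a Carnot group and $g$ is any point, then $gq^k\in T$ for all large $k$. If $g$ is central, this holds because $gq^k=(g^{1/k}q)^k$. In general, induction on the step gives $gq^k=hz$ for some $k$, some $h\in T$, and some $z\in\exp(V_s)$. Then $gq^{k+j}=h\,zq^j\in T$ for large $j$. Passing to inverses, we also get $q^kg\in T$ for large $k$.

Apply this to $q=\gamma(1)$, and pick $p\in\tilde E$ and $p'\notin\tilde E$. For large $k$, both $p^{-1}wq^k$ and $q^kw^{-1}p'$ are in $S$. Hence $w\gamma(k)\in\tilde E$ and $w\gamma(-k)\notin\tilde E$, so $f(w)$ is finite.

The function $f$ is upper semicontinuous because $\tilde E$ is open. If $t<f(w)$, then $w\gamma(t)$ is not in the closure of $\tilde E$, for otherwise Lemma \ref{lem:rep} would give $w\gamma(f(w))\in\tilde E$. So $f$ is also lower semicontinuous.

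Finally, let $w,w'$ be near $w_0$, and let $a:=f(w)\in I$. Then
$$w'\gamma(a+r)=w\gamma(a)\,z\,\gamma_a(r),\qquad z:=\gamma(a)^{-1}w^{-1}w'\gamma(a),$$
with $w\gamma(a)\in\partial\tilde E$ and $|z|\leq C|w-w'|$. By \eqref{eq:interior} and Lemma \ref{lem:rep}, we have $f(w')<f(w)+r$ as soon as $r<c$ and $C|w-w'|<cr^{\beta'}$. Exchanging $w$ and $w'$ finishes the proof.
\end{proof}

\subsection{Balls inside the semigroup}

\begin{lemma}\label{lem:balls}
There are $c,C>0$ and points $g_r$, for $0<r<c$, such that $|g_r|\leq Cr$ and $B(g_r,cr^\kappa)\subseteq S$. If $\kappa\leq2$ or if \eqref{eq:star} holds, one can take $g_r=rY$ for some $Y\in\ri\w$.
\end{lemma}

\begin{proof}
Let $\Delta_r$ be the linear map that multiplies by $r^k$ the orthogonal complement of $\m^{k-1}$ in $\m^k$, where $\m^0:=0$. Jacobi's identity gives $[\m^i,\m^j]\subseteq\m^{i+j}$. Hence the product
$$x*_ry:=\Delta_r^{-1}\big((\Delta_rx)(\Delta_ry)\big)$$
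is polynomial in $(r,x,y)$. At $r=0$ it is the law of a Carnot group of step $\kappa$ with first stratum $\m$, whose bracket is the graded bracket of the filtration $(\m^k)_k$.

For $Y_1,\dots,Y_N\in\m$ let $P_r(Y_1,\dots,Y_N):=Y_1*_r\dots*_rY_N$. Suppose that $P_0$ is a submersion at a point of $(\ri\w)^N$, with value $q$. Since $P_r\to P_0$ in $C^1_{\rm loc}$, the set $P_r((\ri\w)^N)$ contains a fixed ball $B(q,c)$ for all small $r$. Also
$$\Delta_rP_r(Y_1,\dots,Y_N)=\exp(rY_1)\cdots\exp(rY_N).$$
So $S\supseteq\Delta_rB(q,c)\supseteq B(\Delta_rq,cr^\kappa)$. Lemma \ref{lem:krener}, applied to $\ri\w$ in $(\g,*_0)$, provides a point of submersion $(Y_1,\dots,Y_n)$. This proves the first statement, with $g_r=\Delta_rq$.

For the second statement we need $q\in\ri\w$. If $\kappa\leq2$, use the point $(Y_1,\dots,Y_n,Y_n,\dots,Y_1)$. There $P_0$ is still a submersion. Its value is $2\sum_iY_i$, since the brackets cancel in pairs.

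If \eqref{eq:star} holds for one $Y$, it holds on a Zariski open subset of $\m$, so we may take $Y\in\ri\w$. Use $N=\kappa$ and the point $(Y/\kappa,\dots,Y/\kappa)$, where $P_0$ has value $Y$. Let $\ad^0$ refer to the graded bracket. Suppose that a covector $\xi$ annihilates the image of the right-trivialized differential of $P_0$. For each $Z\in\m$, the polynomial $t\mapsto\xi(e^{t\ad^0Y}Z)$ has degree less than $\kappa$ and has zero mean on each of the $\kappa$ intervals $[(i-1)/\kappa,i/\kappa]$. It therefore vanishes. By \eqref{eq:star}, $\xi=0$.
\end{proof}

\subsection{A periodic graphing direction}
We now choose $\gamma$ so that no arc of it is abnormal for $\m$. Non-abnormal horizontal lines were used to find interior points of $S$ in \cite{DLMV}. The curves below are in the spirit of Sontag's universal nonsingular controls \cite{So}.

\begin{lemma}\label{lem:curve}
Let $d=n-\dim\m>0$. One can choose $v$ so that $\gamma$ is $\beta$-interior on $\R$ for some $\beta$, and $2d$-interior on some interval.
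\end{lemma}

\begin{proof}
\emph{Choice of $v$.} Apply Lemma \ref{lem:krener} to $\ri\w$ in $\G$, and put $h_i:=\exp(Y_1)\cdots\exp(Y_i)$. The right-trivialized partial derivatives $\Ad_{h_i}Y_i$ form a basis of $\g$. Consider the $1$-periodic step function equal to $nY_i$ on $((i-1)/n,i/n)$. Its Fej\'er means take values in the convex hull of the vectors $nY_i$, which lies in $\ri\w$, and they converge to it in $L^1$. Let $v$ be a Fej\'er mean of high order. Then $\gamma(i/n)$ is close to $h_i$, so
\begin{equation}\label{eq:span}
\text{the spaces }\Ad_{\gamma(t)}\m,\quad t\in\R,\quad\text{span }\g.
\end{equation}

Let $T_k(t)$ be the span of the vectors $\partial_t^j\Ad_{\gamma(t)}Z$ with $Z\in\m$ and $0\leq j\leq k$. By \eqref{eq:span} and analyticity, for each $t$ there is $k$ with $T_k(t)=\g$. By compactness and periodicity, one $k$ works for all $t$.

Take an interval on which $T_0,\dots,T_{d+1}$ have constant dimensions. Since $T_0$ has codimension $d$, we have $T_j=T_{j+1}$ there for some $j\leq d$. Then the derivatives of a frame of $T_j$ lie in $T_j$, so $T_j$ is constant on the interval. By analyticity and \eqref{eq:span}, it equals $\g$. Hence $T_d=\g$ on this interval.

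By periodicity, it remains to prove the following: if $k\geq1$ and $T_k=\g$ on a compact interval $I$, then $\gamma$ is $2k$-interior on the interior of $I$.

\emph{Perturbing the velocity.} All constants below are uniform in $a\in I$. Write
$$M(t):=\Ad_{\gamma_a(t)}|_\m=\sum_{j=0}^kM_jt^j+O(t^{k+1}).$$
By assumption there are uniformly bounded linear maps $N_j:\g\to\m$ such that $\sum_jM_jN_j$ is the identity of $\g$. Choose polynomials $p_0,\dots,p_k$ with $\int_0^1p_j(t)t^i\,dt=\delta_{ij}$ for $0\leq i,j\leq k$. For $x\in\g$ and $t\in[0,r]$ set
$$u_x(t):=\sum_{j=0}^kr^{-j-1}p_j(t/r)N_jx .$$
Then $\|u_x\|_\infty\leq Cr^{-k-1}|x|$ and $\int_0^rMu_x\,dt=x+O(r|x|)$.

Let $r<c$ and $|x|\leq2cr^{2k}$, with $c$ small. Then $\|u_x\|_\infty\leq Cc$, so $v(a+t)+u_x(t)\in\w$. The curve starting at $0$ with this left-trivialized velocity is $\zeta_x(t)\gamma_a(t)$, where $\zeta_x$ starts at $0$ and has left-trivialized velocity $Mu_x$. Thus $\zeta_x(r)\gamma_a(r)\in S$. In exponential coordinates,
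$$\zeta_x(r)=\int_0^rMu_x\,dt+O(r^2\|u_x\|_\infty^2)=x+O\big(r|x|+r^{-2k}|x|^2\big).$$
For small $c$ the error is at most $|x|/2$. By Brouwer's theorem, the image of $x\mapsto\zeta_x(r)$ contains $B(0,cr^{2k})$. This gives \eqref{eq:interior} with $\beta=2k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
In the cases listed in (i), Lemma \ref{lem:balls} shows that $\gamma(t)=\exp(tY)$ is $\kappa$-interior on $\R$, and we apply Lemma \ref{lem:criterion}. This includes the case $d=0$. If $d>0$, Lemmas \ref{lem:curve} and \ref{lem:criterion} give the global representation.

For (ii), let $p\in\partial\tilde E$, and let $t_0$ belong to an interval on which $\gamma$ is $2d$-interior. The left translate $\gamma(t_0)p^{-1}E$ has normal $X$, and its graph function satisfies $f(0)=t_0$. So $f$ is $1/(2d)$-H\"older near $0$.
\end{proof}

\section{\textbf{The size of the boundary}}

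\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{thm:dim}(i)]
We may assume $E=\tilde E$. Take $g_r$ from Lemma \ref{lem:balls}. After decreasing $c$, both $zg_r$ and $g_rz^{-1}$ are in $S^\circ$ whenever $|z|<cr^\kappa$.

Let $\Omega$ be compact. If $x\in\Omega$ and $\dist(x,\partial E)<c'r^\kappa$, with $c'$ small, then $x=pz$ with $p\in\partial E$ and $|z|<cr^\kappa$. By Lemma \ref{lem:rep}, $xg_r\in E$. Also $xg_r^{-1}\notin E$, since $(xg_r^{-1})(g_rz^{-1})=p\notin E$.

The function $\uno_E(xg_r)-\uno_E(xg_r^{-1})$ is nonnegative everywhere. So, for a test function $\phi\geq\uno_\Omega$,
\begin{align*}
\vol\{x\in\Omega:\dist(x,\partial E)<c'r^\kappa\}
&\leq\int\phi(x)\big(\uno_E(xg_r)-\uno_E(xg_r^{-1})\big)\,dx\\
&=\int_E\big(\phi(xg_r^{-1})-\phi(xg_r)\big)\,dx\leq Cr.
\end{align*}
Thus the $\eps$-neighborhood of $\partial E$ has, locally, volume $O(\eps^{1/\kappa})$. Each bounded part of $\partial E$ is then covered by $O(\eps^{1/\kappa-n})$ balls of radius $\eps$, which bounds its Hausdorff measure. It also follows that $\int_\Omega|\uno_E(x+h)-\uno_E(x)|\,dx\leq C|h|^{1/\kappa}$ for small $h$, which gives the Sobolev regularity.
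\end{proof}

\subsection{Sets attaining the bound}
We keep the notation of Section \ref{sec:quotient} and put $N:=\dim\n$. Lemma \ref{lem:key} provides a large supply of examples.

\begin{lemma}\label{lem:flex}
Let $\varphi:\n\to\R$ be $1$-Lipschitz for $\varrho$, let $u:=\tau+\varphi$, and let $\theta\in\R$. Put $A:=\pi^{-1}(B(0,R_0)\cap\{u>\theta\})$ and $E:=AS$. Then $E$ is open, $ES\subseteq E$, and $E\cap\pi^{-1}(B(0,R_0))=A$.
\end{lemma}

\begin{proof}
Only the last assertion needs a proof. Let $p\in A$ and $g\in S$, and put $x=\pi(p)$ and $y=\pi(pg)$. If $y\in B(0,R_0)$, then \eqref{eq:causal} gives $u(y)-u(x)\geq\tau(y-x)-\varrho(x,y)\geq0$. So $pg\in A$.
\end{proof}

We shall choose $\varphi$ at random and estimate the dimension of its level sets by the classical energy method for slices; compare \cite[Chapter 10]{Mat}.

\begin{lemma}\label{lem:random}
If $\kappa\geq2$, there are $\varphi$ and $\theta$ as above such that $B(0,R_0)\cap\partial^*\{u>\theta\}$ has Hausdorff dimension at least $N-1/\kappa$.
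\end{lemma}

\begin{proof}
\emph{Step 1: the geometry of $\varrho$.} By the ball-box theorem \cite{Be}, there are smooth coordinates $z$ centered at $0\in\n$, and weights $w_1\leq\dots\leq w_N=\kappa$, such that $\varrho(0,z)$ is comparable to $\sum_i|z_i|^{1/w_i}$ near $0$. The action of $\exp(x)$ preserves $D$ and sends $0$ to $x$. Near $0$ it is bi-Lipschitz for both $\varrho$ and the Euclidean distance, uniformly for small $x$.

We can thus fix a closed ball $U\subset B(0,R_0)$, centered at $0$ and of $\varrho$-diameter at most $1$, with two properties. First, small $\varrho$-balls of radius $r$ centered near $U$ have volume comparable to $r^{w_1+\dots+w_N}$. Second, for $0\leq\sigma<N-1/\kappa$ and sufficiently small $\eps>0$,
\begin{equation}\label{eq:integral}
\int_U\int_U\frac{dx\,dy}{|x-y|^\sigma\varrho(x,y)^{1+\eps}}\leq C\int_{|z|<1}\frac{dz}{|z|^\sigma|z_N|^{(1+\eps)/\kappa}}<\infty .
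\end{equation}
The last integral converges because $(1+\eps)/\kappa<1$ and $\sigma+(1+\eps)/\kappa<N$.

\emph{Step 2: the random function.} For $k\geq1$, let $\mathcal N_k$ be a maximal subset of $U$ that is $2^{-k}$-separated for $\varrho$. For $z\in\mathcal N_k$ put $\psi_{k,z}:=\max\{0,2^{1-k}-\varrho(\cdot,z)\}$. By the volume estimate there is $L$ such that, for each $k$, at most $L$ of these functions are nonzero at any point. Let $\xi_{k,z}$ be independent and uniformly distributed in $[-1,1]$, and define
$$\varphi:=\sum_{k\geq1}\frac1{4Lk^2}\sum_{z\in\mathcal N_k}\xi_{k,z}\psi_{k,z},\qquad u:=\tau+\varphi .$$
Each inner sum is $2L$-Lipschitz, so $\varphi$ is $1$-Lipschitz for $\varrho$.

Given distinct $x,y\in U$, choose $k$ with $3\cdot2^{-k}\leq\varrho(x,y)<6\cdot2^{-k}$, and $z\in\mathcal N_k$ with $\varrho(x,z)\leq2^{-k}$. Then $\psi_{k,z}(x)\geq2^{-k}$ and $\psi_{k,z}(y)=0$. So the coefficient of $\xi_{k,z}$ in $u(x)-u(y)$ is at least $c_\eps\varrho(x,y)^{1+\eps}$. Conditioning on the other variables,
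$$\mathbb P\big(|u(x)-u(y)|\leq2h\big)\leq C_\eps h\,\varrho(x,y)^{-1-\eps}.$$
By \eqref{eq:integral}, the expectation of
$$J_\sigma(h):=\frac1h\int_U\int_U\frac{\uno_{\{|u(x)-u(y)|\leq2h\}}}{|x-y|^\sigma}\,dx\,dy$$
is bounded independently of $h$. From now on $h\to0$ along the sequence $1/j$. By Fatou's lemma, we can fix a realization of $u$ such that $\liminf_hJ_\sigma(h)<\infty$ for all rational $\sigma\in[0,N-1/\kappa)$.

Let $\mu_{\theta,h}$ be $(2h)^{-1}$ times the Lebesgue measure on $U\cap\{|u-\theta|\leq h\}$. Write $I_\sigma(\mu):=\iint|x-y|^{-\sigma}d\mu\,d\mu$. Fubini's theorem gives
\begin{equation}\label{eq:energy}
\int_\R I_\sigma(\mu_{\theta,h})\,d\theta\leq J_\sigma(h).
\end{equation}
The functions $\theta\mapsto\mu_{\theta,h}(U)$ are mollifications of the image under $u$ of the Lebesgue measure on $U$. By \eqref{eq:energy} with $\sigma=0$, they are bounded in $L^2$ along a subsequence. So this image measure is absolutely continuous. In particular, the level sets of $u$ in $U$ are null.

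\emph{Step 3: almost every $x\in U$ belongs to $\partial^*\{u>u(x)\}$.} Let $P$ be the Borel set of those $x\in U$ at which $\{u>u(x)\}$ has density $1$. By the density theorem and dominated convergence,
$$\frac{\Lc^{2N}\{(x,y)\in P\times P:|x-y|<r,\ u(y)>u(x)\}}{\Lc^N(B(0,r))}\longrightarrow\Lc^N(P)\quad\text{as }r\to0.$$
By the symmetry in $x$ and $y$, the quotient is at most $\Lc^N(P)/2$. Hence $P$ is null. The same applies to $\{u<u(x)\}$. Since the level sets are null, the assertion follows.

\emph{Step 4: choice of the level.} Take a compact set $U'\subset U$ of positive measure whose points all satisfy the assertion of Step 3. The image under $u$ of the Lebesgue measure on $U'$ has a density $g$, and $\mu_{\theta,h}(U')\to g(\theta)$ for almost every $\theta$. By \eqref{eq:energy} and Fatou's lemma, we can choose such a $\theta$ with $0<g(\theta)<\infty$ and with $\liminf_hI_\sigma(\mu_{\theta,h})<\infty$ for all rational $\sigma\in[0,N-1/\kappa)$.

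For each such $\sigma$, a subsequence of the restrictions of $\mu_{\theta,h}$ to $U'$ converges weakly to a nonzero measure of finite $\sigma$-energy. This measure is carried by $U'\cap\{u=\theta\}\subseteq\partial^*\{u>\theta\}$. That set therefore has dimension at least $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}(ii)]
If $\kappa=1$, take a vertical half-space. Otherwise, let $E$ be given by Lemmas \ref{lem:flex} and \ref{lem:random}. Over $B(0,R_0)$, the diffeomorphism $\Theta$ identifies $E$ with $\{u>\theta\}\times\e$. Hence $\partial^*E$ has dimension at least $N-1/\kappa+\dim\e=n-1/\kappa$. In particular, $E$ is neither null nor of full measure, so it has normal $X$. By part (i), the dimension is exactly $n-1/\kappa$.

Suppose that $\uno_E\in W^{\sigma,1}_{\rm loc}$, with $0<\sigma<1$. Then
$$G(x):=\int_{B(x,1)}\frac{|\uno_E(x)-\uno_E(y)|}{|x-y|^{n+\sigma}}\,dy$$
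is locally integrable. At $p\in\partial^*E$, both $E$ and its complement fill a definite fraction of $B(p,r)$ along a sequence $r\to0$. So $\limsup_{r\to0}r^{\sigma-n}\int_{B(p,r)}G>0$. For a locally integrable function this happens only on an $\Hc^{n-\sigma}$-null set \cite[Section 2.4.3]{EG}. Hence $\sigma\leq1/\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lip}]
Theorem \ref{thm:graph}(i) shows that (a) implies (b), and clearly (b) implies (c). The essential boundary of a set of locally finite Euclidean perimeter has locally finite $\Hc^{n-1}$ measure \cite[Sections 5.7 and 5.8]{EG}. So (c) implies (a) by Theorem \ref{thm:dim}(ii).
\end{proof}

\section{\textbf{Regularity in filiform groups and other examples}}

\subsection{Computing the index}
We shall use the following remarks repeatedly.

\begin{observation}\label{obs}
(1) The wedge $\w$ depends only on $W$. So in \eqref{eq:algo} we may replace $X$ by any element of $W\setminus H$.

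(2) If $Y\in\e$ and $[Y,[Y,X]]=0$, then $X+t[Y,X]\in\w$ for all $t\in\R$. Hence $[Y,X]\in\e$.

(3) Let $\psi:\g\to\g'$ be a surjective graded homomorphism. Let $W'$ be a horizontal half-space of $\g'$, with wedge $\w'$ and index $\kappa'$, and let $W=V_1\cap\psi^{-1}(W')$. Since $\psi^{-1}(\w')$ is a Lie wedge, $\psi(\w)\subseteq\w'$, and so $\kappa\geq\kappa'$. In particular, quotients of regular groups are regular. If $\ker\psi\subseteq\e$, then $\psi(\w)$ is a Lie wedge, so $\psi(\w)=\w'$ and $\kappa=\kappa'$.
\end{observation}

A filiform algebra has $\dim V_1=2$ and $\dim V_i=1$ for $2\leq i\leq s$. By Vergne's classification \cite{Vg}, it has a basis $X_0,\dots,X_s$ with $[X_0,X_i]=X_{i+1}$ for $1\leq i<s$, of one of two kinds. In the \emph{first kind} all other brackets vanish. In the \emph{second kind} $s\geq5$ is odd, and the only other nontrivial brackets are $[X_i,X_{s-i}]=(-1)^iX_s$ for $1\leq i<s$.

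\begin{proof}[Proof of Theorem \ref{thm:class}]
Since $V_2=[H,H]+[H,X]$, we always have $V_1\oplus V_2\subseteq\m$.

(i) Let $\mathfrak a\supseteq[\g,\g]$ be an abelian ideal generated by a subspace $V'$ of $V_1$. If $V'\subseteq H$, then $\mathfrak a\cap\e$ is invariant under $\ad H$ and, by Observation \ref{obs}(2), under $\ad X$. If $V'\not\subseteq H$, we may take $X\in V'$. Then $\mathfrak a\cap\m$ is invariant under $\ad H$ and is annihilated by $\ad X$. In both cases we have found an ideal that contains $V'$ and lies in $\m$. So $\mathfrak a\subseteq\m$, and $\m=\g$.

(ii) By induction $\m^k\supseteq V_1\oplus\dots\oplus V_{k+1}$, so $\kappa\leq s-1$. For $s\geq3$, consider the algebra with basis $X,Y_1,\dots,Y_s,Z$ and nontrivial brackets $[X,Y_i]=Y_{i+1}$, for $i<s$, and $[Y_1,Y_2]=Z$. With $H=\R Y_1$ we have
$$\Ad_{\exp(tY_1)}X=X-tY_2-\tfrac{t^2}2Z.$$
The closed convex cone over this parabola contains no line, so \eqref{eq:algo} stops at $k=0$. Thus $\m=\Span\{X,Y_1,Y_2,Z\}$ and $\kappa=s-1$. A free algebra of step $s$ and rank at least $2$ maps onto this algebra, and any given horizontal half-space can be made the preimage of the one just used. We conclude by Observation \ref{obs}(3).

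(iii) Let $s=2j+1$. Suppose first that $H$ is spanned by $Y=X_0+aX_1$. We may take $X=\pm X_1$. We have $\ad_Y^kX_1=X_{k+1}$ for $k\leq s-2$, and $\ad_Y^{s-1}X_1=(1-a)X_s$. If $a\neq1$, this gives $\m=\g$. If $a=1$, then $\Ad_{\exp(tY)}X_1$ is a polynomial in $t$ of odd degree $s-2$. Letting $t\to\pm\infty$ gives $X_{s-1}\in\e$. Hence $X_s=[X_{s-1},X_1]\in\m$, and again $\m=\g$.

Suppose now that $H=\R X_1$, and take $X=\pm X_0$. For $i<j$ we have $[X_i,X_{i+1}]=0$. So Observation \ref{obs}(2) shows, inductively, that $\e$ contains the abelian subalgebra $\e':=\Span\{X_1,\dots,X_j\}$. For $Y=\sum_{i=1}^ja_iX_i$,
$$\Ad_{\exp(Y)}X_0\equiv X_0-a_jX_{j+1}-\tfrac{(-1)^j}2a_j^2X_s\pmod{\e'}.$$
The closed convex cone generated by $\e'$ and $\Ad_{\exp(\e')}X$ therefore has edge $\e'$. It is a Lie wedge that contains $W$ and is contained in $\w$, so it equals $\w$. It follows that
$$\m^k=\Span\{X_0,X_1,\dots,X_{j+k},X_s\}\qquad\text{for }1\leq k\leq j.$$
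Thus $\kappa=j$, and \eqref{eq:star} holds with $Y=X_0$.

(iv) Filiform groups of the first kind are regular by (i). Conversely, let $\G$ be regular, of rank $2$ and step at least $3$. By (ii), it does not have the free group of rank $2$ and step $3$ as a quotient. So $\dim V_3=1$, and there is a basis $X_0,X_1$ of $V_1$ with $[X_1,V_2]=0$. Put $X_{i+1}:=[X_0,X_i]$ for $i\geq1$.

If $[X_1,V_i]=0$ for all $i\geq2$, then $V_i=\R X_i$ for all $i\geq2$. Jacobi's identity gives, by induction on $i$, that $[X_i,X_l]=0$ for all $i,l\geq1$. So $\g$ is of the first kind.

Otherwise, let $k\geq3$ be the least index with $[X_1,V_k]\neq0$. Then $V_i=\R X_i$ for $2\leq i\leq k$. Divide by the strata above $V_{k+1}$, and by a hyperplane of $V_{k+1}$ that does not contain $[X_1,X_k]$. The quotient is filiform, and in it $X_1$ commutes with $V_2$ but not with $V_k$. It is therefore of the second kind, and (iii) contradicts regularity.

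(v) In $\mathfrak c_k$ take $H=\Span\{Y_i\}$. Then
$$\Ad_{\exp(\sum a_iY_i)}X=X+\textstyle\sum_ia_iT_i+\tfrac12|a|^2Z.$$
So \eqref{eq:algo} stops at once and $Z'\notin\m$. Hence a group with quotient $\mathfrak c_k$ is not regular.

Conversely, let $s=3$ and $\m\neq\g$. Put $H_0:=\{Y\in H:[Y,X]\in\e\}$. By Observation \ref{obs}(2), $[\e\cap V_2,X]\subseteq\e$. Hence $H_0\oplus(\e\cap[\g,\g])$ is a graded ideal contained in $\e$. Dividing by it, and using Observation \ref{obs}(3), we may assume that $\e=H$ is abelian and that $Y\mapsto[Y,X]$ is a bijection from $H$ to $V_2$.

The bilinear map $b(Y,Y'):=[Y,[Y',X]]$ on $H$ is then symmetric. Letting $t\to\infty$ in $t^{-2}\Ad_{\exp(tY)}X$ gives $b(Y,Y)\in\w$. By Observation \ref{obs}(2), $b(Y,Y)\neq0$ for $Y\neq0$. So \eqref{eq:tau} shows that $\tau\circ b$ is a scalar product on $H$. After adding to $X$ a suitable element of $H$, we can thus assume that $\tau([X,[Y,X]])=0$ for all $Y\in H$.

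Since $\m$ is graded and contains $V_1\oplus V_2$, there is a nonzero linear function $\mu$ on $V_3$ that vanishes on $\m\cap V_3$, and in particular on the values of $b$. The stratum $V_3$ is spanned by these values and by the vectors $[X,[Y,X]]$. So the function $Y\mapsto\mu([X,[Y,X]])$ is nonzero. Choose a basis $Y_1,\dots,Y_k$ of $H$ that is orthonormal for $\tau\circ b$ and such that this function vanishes on $Y_2,\dots,Y_k$. The quotient of $\g$ by $\ker(\tau|_{V_3})\cap\ker\mu$ is $\mathfrak c_k$.
\end{proof}

\subsection{The H\"older exponent can be smaller than $1/\kappa$}
On $\R^7$, with coordinates $(u,t,x,z,y_1,y_2,y_3)$, consider
$$Y:=\partial_u,\qquad X:=\partial_t+u\partial_x+\tfrac{u^2}2\partial_z+x\partial_{y_1}+tx\partial_{y_2}+x^2\partial_{y_3}.$$
The nontrivial brackets are
\begin{gather*}
T:=[Y,X]=\partial_x+u\partial_z,\qquad Z:=[Y,T]=\partial_z,\\
A_1:=[T,X]=\partial_{y_1}+t\partial_{y_2}+2x\partial_{y_3},\qquad A_2:=[X,A_1]=\partial_{y_2}+2u\partial_{y_3},\\
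[T,A_1]=[Y,A_2]=2\partial_{y_3}.
\end{gather*}
These seven vector fields are complete and pointwise independent. They are left-invariant for a Carnot group structure of step $5$ on $\R^7$, with identity at the origin. We regard $u,t,\dots,y_3$ as smooth functions on $\G$; norms and balls still refer to exponential coordinates. With $H=\R Y$, the procedure \eqref{eq:algo} stops at once and gives
\begin{equation}\label{eq:cone7}
\w=\R Y+\{t_1X+x_1T+z_1Z:\ t_1,z_1\geq0,\ x_1^2\leq2t_1z_1\}.
\end{equation}
Thus $\m=\Span\{Y,X,T,Z\}$, $\m^2=\m+\R A_1$, and $\kappa=3$.

The forms $\omega_2:=dy_2-tx\,dt$ and $\omega_3:=dy_3-x^2dt$ vanish on the distribution $\m$. For $\lambda\in\R$, the function $F_\lambda:=y_3-2\lambda y_2+\lambda^2t^3/3$ satisfies
\begin{equation}\label{eq:dF}
dF_\lambda=(x-\lambda t)^2dt+\omega_3-2\lambda\omega_2 .
\end{equation}
So $YF_\lambda=0$ and $XF_\lambda\geq0$. Hence $F_\lambda\geq0$ on $S$.

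\begin{proof}[Proof of Theorem \ref{thm:counter}]
\emph{The set.} Let $\Sigma$ be a closed spherical cap in the unit sphere of $\g$, with nonempty interior and disjoint from $\m$. Take $\theta_k\in\Sigma$, $k\geq1$, accumulating at every point of $\Sigma$. For a small $\eps>0$ put
$$p_k:=\eps^k\theta_k,\qquad E:=\bigcup_kp_kS^\circ .$$
The function $\ell$ is bounded below on $E$, and $ES\subseteq E$. So $E$ has normal $X$.

Let $j\neq k$, let $|g|<\eps|p_k|$, and put $M:=\max\{|p_j|,|p_k|\}\leq\eps$. The point $p_j^{-1}p_kg=p_k-p_j+g+O(M^2)$ has norm at most $CM$, and its distance from $\m$ is at least $cM$. If $\eps$ is small, \eqref{eq:thin} shows that it is not in $S$. Hence $p_k^{-1}E$ coincides with $S^\circ$ in $B(0,\eps|p_k|)$. In that ball, $p_k^{-1}\tilde E$ lies between $S^\circ$ and $S$. In particular $p_k\in\partial\tilde E$, and so $0\in\partial\tilde E$.

\emph{The graphing direction is almost tangent to $\m$.} Suppose that, in a smooth chart around $0$, the set $\tilde E$ is the upper-graph of a $C^{0,\alpha}$ function, with $0<\alpha\leq1$. Let $V$ be the last coordinate vector field and $\phi^r$ its flow. The curves $\gamma_k(r):=p_k^{-1}\phi^r(p_k)$ are uniformly bounded in $C^2$. By the H\"older condition, there is $c_0>0$ such that, for large $k$,
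\begin{equation}\label{eq:cusp}
B(\gamma_k(r),c_0r^{1/\alpha})\subseteq S\qquad\text{for }0<r\leq r_k:=c_0|p_k|.
\end{equation}
Then \eqref{eq:thin} gives $\gamma_k'(0)\in\w$. So the left trivialization of $V$, taken modulo $\m$, is a smooth function that vanishes at $p_k$ for all large $k$. Its first nonzero homogeneous Taylor term at $0$ would have to vanish on $\Sigma$, which is impossible. Hence this function vanishes to infinite order at $0$. Consequently, $\omega_2(\gamma_k')$ and $\omega_3(\gamma_k')$ are $O(r_k^6)$ on $[0,r_k]$.

\emph{Conclusion.} Write $r=r_k$, and let $t_1$ and $x_1$ be the initial derivatives of $t$ and $x$ along $\gamma_k$. By \eqref{eq:cone7}, $t_1\geq0$ and $x_1^2\leq Ct_1$. Choose $\lambda:=x_1/(t_1+r)$. Then
$$\lambda^2(t_1+r)\leq C,\qquad x_1-\lambda t_1=\lambda r.$$
Along $\gamma_k$, on $[0,r]$, we therefore have $|x-\lambda t|\leq C(1+|\lambda|)r^2$ and $|t'|\leq C(t_1+r)$. Integrating \eqref{eq:dF},
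$$F_\lambda(\gamma_k(r))\leq C(1+\lambda^2)(t_1+r)r^5+C(1+|\lambda|)r^7\leq Cr^5 .$$
On the other hand, by \eqref{eq:cusp} we can decrease the coordinate $y_3$ of $\gamma_k(r)$ by $cr^{1/\alpha}$ without leaving $S$. Since $F_\lambda\geq0$ on $S$ and $\partial_{y_3}F_\lambda=1$, we get $cr_k^{1/\alpha}\leq Cr_k^5$. Letting $k\to\infty$ gives $\alpha\leq1/5$.
\end{proof}

\end{document}
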